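\documentclass[11pt]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\def \ZZ{\mathbb Z}
\def \RR{\mathbb R}
\def \EE{\mathbb E}
\def \PP{\mathbb P}
\def \sclr#1#2{\langle #1,#2\rangle}
\def \open#1{#1^{o}}
\def \hV{\widehat V}
\def \hS{\widehat S}
\def \dd{\mathrm d}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Sharp asymptotics for random walks with drift in cones]{Sharp asymptotics of the exit time from a convex cone for random walks with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of the probability that a random walk with arbitrary drift remains in a convex cone during $n$ steps. Under the hypotheses for which Garbit and Raschel identified the exponential rate, we show that the subexponential factor is comparable to a Gaussian integral of the positive harmonic function of the cone. When the covariance is invertible we obtain an exact equivalent, with no smoothness assumption on the cone and no arithmetic assumption on the walk. For polyhedral cones this gives a formula for the critical exponent, and in particular the asymptotic number of lattice walks in an orthant of any dimension. For curved cones a critical exponent need not exist.
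\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

\subsection{General context}
Let $(S_n)_{n\geq0}$ be a random walk in $\RR^d$, let $K$ be a convex cone, and set
\begin{equation*}
     \tau_K:=\inf\{n\geq 1: S_n\notin K\}.
\end{equation*}
We write $\PP^x_\mu$ for the law of the walk with starting point $x$ and step distribution $\mu$. This paper is about the behavior, for large $n$, of the non-exit probability
\begin{equation}
\label{eq:proba}
     \PP^x_\mu[\tau_K>n].
\end{equation}
This quantity governs walks conditioned to stay in $K$. When $\mu$ is uniform on a finite set, it also counts the paths confined to $K$.

For centered walks, \eqref{eq:proba} decays like a power of $n$. Varopoulos \cite{Va99} obtained two-sided bounds, and Denisov and Wachtel \cite{DeWa15,DeWa19,DeWa24} proved exact asymptotics and local limit theorems. The latter were extended towards the boundary of the cone in \cite{RaTa18,DRTW22}, and to non-lattice walks in \cite{PPS26}.

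For Brownian motion with drift, the asymptotics are known in Weyl chambers \cite{BiBoOC05,PuRo08} and, under regularity assumptions, in more general cones \cite{GaRa14}. Six regimes appear in \cite{GaRa14}, depending on the position of the drift.

For random walks with drift, the general result is that of Garbit and Raschel \cite{GaRa16}: the $n$th root of \eqref{eq:proba} tends to the minimum $\rho$ of the Laplace transform of $\mu$ on the dual cone. They later showed that \eqref{eq:proba} is $o(\rho^n)$ unless the drift is interior to $K$ \cite{GaRa21}; for an interior drift, it has a positive limit. Beyond dimension one \cite{Do89}, the subexponential factor has been found only in particular situations. Duraj \cite{Du14} treated lattice walks for which the minimum is attained in the interior of the dual cone. Nguyen and Wachtel \cite{NgWa26} recently treated walks in the quadrant whose drift points along an axis. Step sets with enough symmetry can be handled by analytic combinatorics \cite{CMMR17,MeWi19,GrSi24}. The general question is stated as an open problem in \cite{CMMR17}, whose Section~6 reports a conjecture of Garbit, Mustapha and Raschel for the critical exponent in the quadrant.
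\begin{quote}
{\it Our purpose is to determine the subexponential factor for all the cones and all the walks considered in \cite{GaRa16}. One formula covers every position of the drift; see Theorems \ref{thm:order}, \ref{thm:exact} and \ref{thm:poly} in Subsection \ref{subsec:main}.}
\end{quote}

\subsection{Preliminary discussion}
\label{subsec:discussion}
Let $L_\mu(z):=\int e^{\sclr{z}{y}}\mu(\dd y)$, and let
\begin{equation*}
     K^*:=\{z\in\RR^d:\sclr{z}{y}\geq0,\ \forall y\in K\}
\end{equation*}
be the dual cone. Suppose that $L_\mu$ attains its minimum $\rho$ over $K^*$ at $x^*$. Following \cite{GaRa16}, we introduce $\mu_*(\dd y):=\rho^{-1}e^{\sclr{x^*}{y}}\mu(\dd y)$. Cram\'er's formula reads
\begin{equation}
\label{eq:cramer}
     \PP^x_\mu[\tau_K>n]=\rho^ne^{\sclr{x^*}{x}}q_n(x),\qquad
     q_n(x):=\EE^x_{\mu_*}[e^{-\sclr{x^*}{S_n}},\tau_K>n].
\end{equation}
As shown in \cite{GaRa16}, the first-order conditions at $x^*$ say that the mean $m$ of $\mu_*$ satisfies
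\begin{equation}
\label{eq:kkt}
     m\in K,\qquad \sclr{x^*}{m}=0.
\end{equation}

When $x^*\neq0$, the expectation $q_n(x)$ is carried by paths which end at bounded distance from $\partial K$, possibly very far from the apex. We therefore need local probabilities with a small relative error up to the boundary. We obtain them in the form of a ballot theorem. Informally, for $y$ close to $nm$,
\begin{equation}
\label{eq:informal}
     \PP^x_{\mu_*}[\tau_K>n\mid S_n=y]\approx n^{-p}\,V(x)\hV(y).
\end{equation}
Here $V$ is harmonic for the walk with drift $m$, whereas the exponent $p$ and the function $\hV$ are those of the {\em centered} reversed walk in $K$. The precise statement is Proposition \ref{prop:ballot}.

The centered problem appears because of the classical time inversion of the Brownian bridge. The probability that a bridge from $x$ to $y$ of duration $n$ stays in $K$ is a symmetric function of $x$ and $y/n$, and the boundary Harnack principle factorizes this function. To pass from Brownian motion to the walk we use ideas of Denisov and Wachtel \cite{DeWa15,DeWa19}: strong approximation, an iterative construction of harmonic functions, and time reversal. As in \cite{Va99,DeWa19}, errors are absorbed by translating the cone.

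\subsection{Cones and random walks considered}
\label{subsec:assumptions}
Throughout, $K\neq\RR^d$ is a closed convex cone whose interior $\open{K}$ is not empty. Our hypotheses on $\mu$ are those of \cite{GaRa16}:
\begin{enumerate}[label=(H\arabic{*}),ref={\rm (H\arabic{*})}]
\item\label{H1} No linear hyperplane contains the support of $\mu$.
\item\label{H2} The restriction of $L_\mu$ to $K^*$ has a minimum point $x^*$, and $L_\mu$ is finite in a neighborhood of $x^*$ in $\RR^d$.
\end{enumerate}
Let $\Gamma$ be the covariance matrix of $\mu_*$. By \ref{H1}, either $\Gamma$ is invertible, or $\ker\Gamma=\RR\xi$ and $\mu$ is carried by the affine hyperplane $\{y:\sclr{\xi}{y}=1\}$. We put $\Sigma:=\Gamma$ in the first case and $\Sigma:=\Gamma+\frac12mm^\top$ in the second. Thus $\Sigma$ is always invertible. Let $\gamma_n$ be the Gaussian density with mean $nm$ and covariance $n\Sigma$.

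For a convex cone $T$ with non-empty interior, let $u_T$ be the positive solution of $\sum_{i,j}\Sigma_{ij}\partial_i\partial_ju_T=0$ in $\open{T}$ which vanishes on $\partial T$, extended by zero. It is unique up to a factor and homogeneous of some degree $p(T)$; see \cite{DeWa15} for the expression of $p(T)$ in terms of a Dirichlet eigenvalue. By convention $u_{\RR^d}=1$ and $p(\RR^d)=0$. We abbreviate $u:=u_K$ and $p:=p(K)$.

Let $G$ be the closed group generated by the differences of points of the support of $\mu$, and fix a point $s_0$ of this support. Then $S_n\in x+ns_0+G$ almost surely. If $\Gamma$ is invertible, $G$ spans $\RR^d$. We then denote by $\lambda_z$ the Haar measure on $z+G$, normalized so that the mass of a large ball is equivalent to its volume. It is Lebesgue measure if $G=\RR^d$, and a multiple of the counting measure if $G$ is a lattice.

Finally, fix $v\in\open{K}$. The starting points from which the walk can get arbitrarily far from the boundary form the set
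\begin{equation*}
     K_+:=\{x\in K:\forall R>0,\ \exists n\geq0,\ \PP^x_\mu[\tau_K>n,\ S_n\in K+Rv]>0\}.
\end{equation*}

\subsection{Main results}
\label{subsec:main}
Define
\begin{equation}
\label{eq:Jn}
     J_n:=n^{-p}\int_K u(y)\,e^{-\sclr{x^*}{y}}\gamma_n(y)\,\dd y.
\end{equation}
We write $a_n\asymp b_n$ when $a_n/b_n$ stays between two positive constants for large $n$.

\begin{theorem}
\label{thm:order}
Assume \ref{H1} and \ref{H2}. The set $K_+$ contains $K+Rv$ for some $R$, and for every $x\in K_+$,
\begin{equation*}
     \PP^x_\mu[\tau_K>n]\asymp\rho^nJ_n.
\end{equation*}
For $x\in K\setminus K_+$, this probability is $o(\rho^nJ_n)$.
\end{theorem}

Since $cn^{-p-d/2}\leq J_n\leq C$, the main theorem of \cite{GaRa16} follows by taking $n$th roots.

To state an exact equivalent, let $\hS$ be a walk with step law $\mu_*$ started at $0$. Let $\widehat\tau$ be the exit time from $K$ of the centered reversed walk $Y_j:=y+jm-\hS_j$. Its Denisov--Wachtel harmonic function is
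\begin{equation*}
     \hV(y):=\lim_{N\to\infty}\EE[u(Y_N),\widehat\tau>N],\qquad y\in K,
\end{equation*}
and we set $\hV=0$ outside $K$.

\begin{theorem}
\label{thm:exact}
Assume \ref{H1}, \ref{H2}, and that $\Gamma$ is invertible. There is a function $V\geq0$ on $K$, positive exactly on $K_+$ and satisfying $V(x)=\EE^x_{\mu_*}[V(S_1),\tau_K>1]$, such that for every $x\in K_+$,
\begin{equation*}
     \PP^x_\mu[\tau_K>n]\sim V(x)\,e^{\sclr{x^*}{x}}\,\frac{\rho^n}{n^{p}}
     \int_K\hV(y)\,e^{-\sclr{x^*}{y}}\gamma_n(y)\,\lambda_{x+ns_0}(\dd y).
\end{equation*}
\end{theorem}

The function $V$ is given in \eqref{eq:defV}. When $K$ is polyhedral, the integrals can be evaluated. Consider the tangent cone of $K$ at $m$, its face exposed by $x^*$, and the tangent cone along that face:
\begin{equation*}
     T:=K+\RR m,\qquad F:=T\cap(x^*)^\perp,\qquad T':=T+\operatorname{span}F.
\end{equation*}

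\begin{theorem}
\label{thm:poly}
Assume \ref{H1}, \ref{H2}, and that $K$ is polyhedral. Then $J_n\sim cn^{-\alpha}$ for some $c>0$, where
\begin{equation*}
     \alpha=\frac{p(T)+p(T')+\operatorname{codim}F}{2}.
\end{equation*}
Suppose moreover that either $G=\RR^d$, or $\mu$ is carried by $\ZZ^d$ and $K$ is defined by inequalities with rational coefficients. Then for every $x\in K_+$,
\begin{equation*}
     \PP^x_\mu[\tau_K>n]\sim C_x(n)\,\rho^n\,n^{-\alpha},
\end{equation*}
where $C_x(n)>0$ is independent of $n$ in the first case and periodic in $n$ in the second.
\end{theorem}

If $m=x^*=0$, then $\alpha=p/2$, as in \cite{DeWa15}. If $x^*$ is interior to $K^*$, then $m=0$ and $\alpha=p+d/2$, as in \cite{Du14}. If $x^*=0$ and $m$ is interior to a facet, then $\alpha=1/2$, as in \cite{NgWa26}. Note that \cite{DeWa15,NgWa26} need only finitely many moments, while \ref{H2} requires exponential moments of $\mu_*$.

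One case is not settled at the level of exact equivalents: if $\Gamma$ is singular, then outside the lattice setting of Theorem \ref{thm:poly} we prove only the order of magnitude. We also do not consider walks violating \ref{H2}, for which even the exponential rate can depend on $x$ \cite{GaRa16,Ga14}.

\subsection{Plan of the paper}
Section \ref{sec:proofs} deduces the three theorems from the ballot theorem. Section \ref{sec:enumeration} applies them to walks in orthants. Section \ref{sec:example} shows that for curved cones $J_n$ cannot be replaced by a power of $n$. The ballot theorem is proved in Section \ref{sec:ballot}.

\section{Proof of the main results}
\label{sec:proofs}

\subsection{Conventions and main estimates}
\label{subsec:conventions}
From now on $\PP$ and $\EE$ refer to $\mu_*$, and $\tau:=\tau_K$. After a linear change of coordinates (and the dual change for $x^*$) we may assume that $\Sigma$ is the identity. We scale $v$ so that the closed unit ball around $v$ lies in $K$. A function $f$ on $\RR^d$ is called {\em increasing} if $f(y+z)\geq f(y)$ for all $y\in\RR^d$ and $z\in K$. Such a function satisfies
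\begin{equation}
\label{eq:mono}
     f(y-|w|v)\leq f(y+w)\leq f(y+|w|v).
\end{equation}
A quantity is {\em negligible} if it tends to zero faster than every power of the time parameter.

We shall use the boundary Harnack principle in the following form \cite{JeKe82} (away from the boundary it is the ordinary Harnack inequality). It applies to $\open{K}$, which lies above a Lipschitz graph in the direction $v$.
\begin{quote}
(BHP) {\it Let $\Omega$ be the open region above the graph of a Lipschitz function, and let $z_0\in\overline\Omega$. Let $f_1,f_2$ be positive harmonic functions in $\Omega\cap B(z_0,R)$ which vanish continuously on $\partial\Omega\cap B(z_0,R)$. Then the oscillation of $\log(f_1/f_2)$ on $\Omega\cap B(z_0,\epsilon R)$ tends to $0$ with $\epsilon$, at a rate depending only on the dimension and the Lipschitz constant.}
\end{quote}

The next facts are special cases of Lemma \ref{lem:brownian} and Proposition \ref{prop:harmonic}. The function $u$ is increasing. There are constants $\kappa$ and $C$ such that, for $y\in K$, $w\in\RR^d$, $N\geq1$ and $|s|\leq N^{1/4}$,
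\begin{gather}
\label{eq:ugrowth}
     u(y+w)\leq(1+|w|)^\kappa u(y+v),\\
\label{eq:urate}
     \bigl|\EE[u(Y_N+sv),\widehat\tau>N]-\hV(y)\bigr|\leq CN^{-1/5}u(y+v).
\end{gather}
Moreover, for every $\epsilon>0$ there is $R>0$ such that
\begin{equation}
\label{eq:usandwich}
     (1-\epsilon)u(y-Rv)\leq\hV(y)\leq Cu(y+v),\qquad y\in\RR^d.
\end{equation}

For $k\geq0$ and $A>0$, put
\begin{align*}
     \hV_k(y)&:=\EE[\hV(Y_k-v),\ y-\hS_j\in K\text{ for }0\leq j\leq k],\\
     D_n&:=\{y:|y-nm|\leq A\sqrt{n\log n}\}.
\end{align*}
Here is the precise form of \eqref{eq:informal}. It holds for every walk with drift $m\in K$, invertible covariance, and a Laplace transform that is finite near the origin.

\begin{proposition}
\label{prop:ballot}
There is a function $V$ with the harmonicity and positivity properties stated in Theorem \ref{thm:exact} for which the following holds. Fix $x\in K$, $k\geq0$ and $A>0$, and write $\lambda=\lambda_{x+ns_0}$. As $n\to\infty$, uniformly over convex Borel sets $U\subset K$ of diameter at most $1$ and points $y\in U\cap D_n$,
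\begin{equation*}
     V(x)\int_U\hV_k\,\dd\lambda-o(u(y+v))
     \leq\frac{\PP^x[\tau>n,S_n\in U]}{n^{-p}\gamma_n(y)}
     \leq V(x)\int_U\hV\,\dd\lambda+o(u(y+v)).
\end{equation*}
In addition, $K_+\supset K+Rv$ for some $R$.
\end{proposition}

\subsection{Proofs of Theorems \ref{thm:order} and \ref{thm:exact} for invertible $\Gamma$}
\label{subsec:invertible}
Set
\begin{equation*}
     \phi_n(y):=n^{-p}e^{-\sclr{x^*}{y}}\gamma_n(y),
\end{equation*}
so that $J_n=\int u\phi_n$. Integrating over $B(nm+2v,1)$ and using \eqref{eq:kkt}, we get $J_n\geq cn^{-p-d/2}$. The function $e^{-\sclr{x^*}{\cdot}}$ is bounded on every translate of $K$. We can therefore fix $A$ so large that $\PP^x[S_n\notin D_n]$, and the contribution of the complement of $D_n$ to each integral below, is $o(J_n/n)$. For $y\in D_n$ and bounded $w$, we have uniformly
\begin{equation}
\label{eq:shift}
     \phi_n(y+w)=(1+o(1))\,e^{-\sclr{x^*}{w}}\phi_n(y).
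\end{equation}

\begin{lemma}
\label{lem:weights}
Fix $t\in\RR$ and $R,c_1,c_2>0$. Uniformly over the measures $\chi$ which give a mass in $[c_1,c_2]$ to every ball of radius $R$,
\begin{equation*}
     \int u(y+tv)\phi_n(y)\chi(\dd y)\asymp J_n.
\end{equation*}
The upper estimate remains true if $c_1=0$.
\end{lemma}

\begin{proof}
Let $y\in D_n$ and $y'\in B(y,R)$. Then $\phi_n(y')\asymp\phi_n(y)$ and
\begin{equation*}
     u(y'+(t-R)v)\leq u(y+tv)\leq u(y'+(t+R)v).
\end{equation*}
Average over $y'$ and apply Fubini's theorem. The integral is then bounded below and above by constant multiples of $\int u(y'+(t\mp R)v)\phi_n(y')\dd y'$, up to $o(J_n)$. These two integrals are of order $J_n$, by translation and \eqref{eq:shift}.
\end{proof}

The lemma applies to all the measures $\lambda_z$, because $\RR^d/G$ is compact. The next lemma shows that these measures cannot concentrate on the thin set of points which leave $K$ when moved backwards along $m$.

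\begin{lemma}
\label{lem:shell}
Fix $j\geq1$. Uniformly in $z,z'\in\RR^d$,
\begin{equation*}
     \int_{z'+(K\setminus(K+jm))}u(y+v)\phi_n(y)\lambda_z(\dd y)=o(J_n).
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $m\neq0$. Fix an integer $L\geq1$, and let $H$ be the closure of $G+\RR m$. A closed subsemigroup of the compact group $\RR^d/G$ is a group. Hence the points $b-tm$, with $b\in G$ and $t\geq j$, are dense in $H$. Near the origin, $H$ coincides with a linear subspace. By approximating the vertices of a small simplex of this subspace centered at $0$, we find at most $d+1$ elements
\begin{equation*}
     b_i=t_im+e_i\in G,\qquad t_i\geq j,\quad |e_i|\leq1/L,
\end{equation*}
such that $0$ is a convex combination of the $e_i$.

If $y-b_i\in K$ for all $i$, then $y-tm\in K$ for some $t\geq j$ by convexity, and so $y-jm\in K$. Therefore $K\setminus(K+jm)$ is covered by the sets $E_i:=K\setminus(K+b_i)$. Again by convexity, the translates $E_i+lb_i$, $0\leq l<L$, are disjoint. For such $l$ we have $lb_i+v\in K$ and $|\sclr{x^*}{lb_i}|\leq|x^*|$. By \eqref{eq:shift}, for large $n$ and $y\in D_n$,
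\begin{equation*}
     u(y+v)\phi_n(y)\leq2e^{|x^*|}\,u(y+lb_i+2v)\,\phi_n(y+lb_i).
\end{equation*}
Integrate over $z'+E_i$, use the $G$-invariance of $\lambda_z$, and sum over $l$. By Lemma \ref{lem:weights}, the integral over $z'+E_i$ is at most $CJ_n/L$ for large $n$, with $C$ independent of $L$. Since $L$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}, and of Theorem \ref{thm:order} for invertible $\Gamma$]
Cut $K$ into convex pieces by a grid of cubes of diameter $\eta\leq1$, and apply Proposition \ref{prop:ballot} to each piece which meets $D_n$. On such a piece, $\phi_n$ and $e^{-\sclr{x^*}{\cdot}}$ vary by a factor $e^{O(\eta)}$. By Lemma \ref{lem:weights}, the error terms add up to $o(J_n)$. Letting $n\to\infty$ and then $\eta\to0$, we obtain, for every fixed $k$,
\begin{equation}
\label{eq:sum}
     V(x)\int\hV_k\phi_n\,\dd\lambda-o(J_n)\leq q_n(x)\leq V(x)\int\hV\phi_n\,\dd\lambda+o(J_n).
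\end{equation}
By \eqref{eq:usandwich} and Lemma \ref{lem:weights}, $\int\hV\phi_n\dd\lambda\asymp J_n$.

It remains to compare $\hV_k$ with $\hV$. Given $\epsilon>0$, take $R$ as in \eqref{eq:usandwich}. By \eqref{eq:urate}, we can fix $k$ so large that, for all $y\in K$,
\begin{equation*}
     \EE[\hV(Y_k-v),\widehat\tau>k]\geq(1-\epsilon)\EE[u(Y_k-(R+1)v),\widehat\tau>k]\geq\hV(y)-C\epsilon u(y+v).
\end{equation*}
Recall that $y-\hS_j=Y_j-jm$. Using \eqref{eq:usandwich} and \eqref{eq:ugrowth}, we deduce that
\begin{equation*}
     \hV(y)-\hV_k(y)\leq Cu(y+v)\Bigl(\epsilon+\sum_{j=1}^k\EE\bigl[(1+|\hS_k-km|)^\kappa,\ Y_j\in K\setminus(K+jm)\bigr]\Bigr).
\end{equation*}
Integrate against $\phi_n\dd\lambda$. By Fubini's theorem and Lemma \ref{lem:shell}, the sum contributes $o(J_n)$. As $\epsilon$ is arbitrary,
\begin{equation*}
     q_n(x)=V(x)\int\hV\phi_n\,\dd\lambda+o(J_n),
\end{equation*}
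and both statements follow from \eqref{eq:cramer}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:order} for singular $\Gamma$}
\label{subsec:singular}
Consider the lazy walk which, at each time, stays put or makes a $\mu_*$-step, each with probability $1/2$. It has drift $m/2$, covariance $\Sigma/2$, group $G+\ZZ s_0$, and the same set $K_+$. Its weight function at time $2n$ is $2^{-p}\phi_n$. At time $2n$ it lies in the hyperplane
\begin{equation*}
     H_n:=\{y:\sclr{\xi}{y-x}=n\}
\end{equation*}
if and only if it has made exactly $n$ steps. Restricting its endpoint to $H_n$ in the expectation \eqref{eq:cramer} thus gives $\binom{2n}{n}4^{-n}q_n(x)$.

Let $I_n(s)$ be the surface integral of $u\phi_n$ over $\{y:\sclr{\xi}{y}=s\}$. These hyperplanes are orthogonal to $m$, since $\xi=\Sigma\xi=m/2$. If $\sclr{\xi}{y}=n$ and $t=s/n$, then
\begin{equation*}
     u(ty)=t^pu(y),\qquad |ty-nm|^2=t^2|y-nm|^2+(s-n)^2|m|^2.
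\end{equation*}
We may discard the points with $y\notin D_n$ or $\sclr{x^*}{y}>\log^2n$. The change of variables $y\mapsto ty$ then gives, for $s-n=O(\sqrt{n\log n})$,
\begin{equation*}
     I_n(s)=(1+o(1))\,e^{-(s-n)^2|m|^2/(2n)}I_n(n)+o(J_n/n).
\end{equation*}
Integration in $s$ shows that $I_n(s)\asymp J_n/\sqrt n$ when $s=n+O(1)$. Consequently Lemma \ref{lem:weights} holds, with the same proof, for measures on $H_n$ and balls of $H_n$, provided $J_n$ is replaced by $J_n/\sqrt n$. It applies to Haar measure on $x+ns_0+G$, because $G$ spans $\xi^\perp$.

The sections of cubes by $H_n\cap K$ are convex, so we may apply Proposition \ref{prop:ballot} to them. With $V$, $\hV$, $\hV_k$ and $\lambda$ now those of the lazy walk, \eqref{eq:sum} becomes
\begin{equation}
\label{eq:sumlazy}
     V(x)\int_{H_n}\hV_k\phi_n\,\dd\lambda-o\Bigl(\frac{J_n}{\sqrt n}\Bigr)\leq\frac{2^pq_n(x)}{\sqrt{\pi n}}\leq V(x)\int_{H_n}\hV\phi_n\,\dd\lambda+o\Bigl(\frac{J_n}{\sqrt n}\Bigr).
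\end{equation}
Take $k=0$, so that $\hV_0(y)=\hV(y-v)$. By \eqref{eq:usandwich}, both integrals are of order $J_n/\sqrt n$. This completes the proof of Theorem \ref{thm:order}.\qed

\subsection{Proof of Theorem \ref{thm:poly}}
\label{subsec:poly}
Let $E:=\operatorname{span}F$ and $\beta:=(p(T)+p(T'))/2$. We use the coordinates
\begin{equation*}
     y=nm+\sqrt n\,\zeta+w,\qquad \zeta\in E,\quad w\in E^\perp,
\end{equation*}
in which
\begin{equation*}
     \phi_n(y)=n^{-p}(2\pi n)^{-d/2}\exp\bigl(-\sclr{x^*}{w}-|\zeta|^2/2-|w|^2/(2n)\bigr).
\end{equation*}

The cone $K$ coincides with $m+T$ near $m$. Likewise, $T$ coincides with $\zeta_0+T'$ near any point $\zeta_0$ of the relative interior of $F$. By (BHP), as $z\to0$,
\begin{equation*}
     u(m+z)=(c_0+o(1))u_T(z),\qquad c_0u_T(\zeta_0+z)=(c(\zeta_0)+o(1))u_{T'}(z),
\end{equation*}
with $c_0>0$ and $c(\zeta_0)>0$. Put $c=0$ on $E\setminus F$. The function $u_{T'}$ is invariant under translation by $E$. Let $w$ be fixed and let $\zeta\to\zeta_0$, where $\zeta_0$ is not on the relative boundary of $F$. We claim that
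\begin{equation}
\label{eq:limits}
     n^{\beta-p}u(y)\to c(\zeta_0)u_{T'}(w),\qquad n^{\beta-p}\hV(y)\to c(\zeta_0)\hV_{T'}(w),
\end{equation}
where $\hV_{T'}$ is the function $\hV$ of the cone $T'$ (equal to $1$ if $T'=\RR^d$).

The first limit follows from homogeneity. For the second, we may assume $\zeta_0\in F$, since otherwise $y\notin K$ for large $n$. For fixed $z$ and large $n$, we then have $y+z\in K$ if and only if $w+z\in T'$. By \eqref{eq:ugrowth} and dominated convergence, for each $N$ the quantity $n^{\beta-p}\EE[u(Y_N),\widehat\tau>N]$ tends to $c(\zeta_0)$ times the corresponding expectation for $T'$ and $w$. We conclude by letting $N\to\infty$ in the uniform bound \eqref{eq:urate}.

We next find a dominating function. Since $x^*$ is non-negative on $T'$ and $T'\cap(x^*)^\perp=E$, we have $\sclr{x^*}{w}\geq c|w|-C$ wherever $u(y+v)>0$. We may thus restrict attention to $y\in D_n$ and $|w|\leq\log^2n$. Choose $\zeta_1$ such that the unit ball of $E$ around $\zeta_1$ lies in $F$, and let $t=1+|\zeta|$. Then $t\zeta_1-\zeta\in F$, so for small $z$,
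\begin{equation*}
     u_T(\zeta+z)\leq t^{p(T)}u_T(\zeta_1+z/t)\leq Ct^{p(T)}|z|^{p(T')}.
\end{equation*}
Taking $z=(w+v)/\sqrt n$, we see that both sequences in \eqref{eq:limits} are bounded by $C(1+|\zeta|)^{p(T)}(1+|w|)^{p(T')}$.

Since $\dd y=n^{\dim E/2}\dd\zeta\,\dd w$, dominated convergence shows that $n^\alpha J_n$ and $n^\alpha\int\hV\phi_n\dd y$ have finite positive limits. This proves the first assertion and, by Theorem \ref{thm:exact}, the case $G=\RR^d$.

In the lattice case $E$ is a rational subspace, and $G$ and $E$ together span $\RR^d$. Hence the projection $\Lambda_n$ of $x+ns_0+G$ on $E^\perp$ is a translate of a lattice, and it depends periodically on $n$. For each $w\in\Lambda_n$, the coordinate $\zeta$ ranges over a translate of $(G\cap E)/\sqrt n$. If $\Gamma$ is invertible, the sum over $\zeta$ is a Riemann sum on $E$, and dominated convergence gives
\begin{equation}
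\label{eq:periodic}
     n^\alpha q_n(x)=c\,V(x)\sum_{w\in\Lambda_n}\hV_{T'}(w)e^{-\sclr{x^*}{w}}+o(1)
\end{equation}
with $c>0$. The sum is finite, positive and periodic in $n$.

If $\Gamma$ is singular, then $m\neq0$. Since $K$ coincides with $T=T+\RR m$ on a ball $B(nm,cn)$, any fixed translate of $K\setminus(K+jm)$ misses $D_n$ for large $n$. This remark and dominated convergence replace Lemma \ref{lem:shell} in the comparison of $\hV_k$ with $\hV$. They show that the upper bound in \eqref{eq:sumlazy} is an equality. The Riemann sum is now taken on $E\cap\xi^\perp$. As $F+\RR m=F$, this subspace meets the relative interior of $F$, and meets its relative boundary in a null set. The missing dimension is compensated by the factor $\sqrt n$ in \eqref{eq:sumlazy}, so \eqref{eq:periodic} holds again.\qed

\section{Application to lattice path enumeration}
\label{sec:enumeration}

Let $Q:=[0,\infty)^d$ and let $\mathfrak S\subset\ZZ^d$ be finite. Denote by $f_{\mathfrak S}(x;n)$ the number of paths of length $n$ with steps in $\mathfrak S$ which start at $x$ and stay in $Q$. As in \cite{GaRa16}, call $\mathfrak S$ {\em proper} if it lies in no linear hyperplane and in no half-space $\{y:\sclr{z}{y}\leq0\}$ with $z\in Q\setminus\{0\}$. It is shown there that the uniform law $\mu$ on a proper set satisfies \ref{H1} and \ref{H2}.

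Let $x^*$ be the minimum point on $Q$ of $L_{\mathfrak S}(z):=\sum_{s\in\mathfrak S}e^{\sclr{z}{s}}$, and put
\begin{equation*}
     I:=\{i:\partial_iL_{\mathfrak S}(x^*)=0\},\qquad I':=\{i:x^*_i>0\}\subset I.
\end{equation*}
For a set of indices $B$, let $p_B$ be the degree $p(\cdot)$ of the cone $\{y:y_i\geq0,\ \forall i\in B\}$. Thus $p_\emptyset=0$ and $p_{\{i\}}=1$.

\begin{corollary}
\label{cor:enumeration}
Let $\mathfrak S$ be proper, and suppose that some $\mathfrak S$-path in $Q$ leads from the origin to $\open{Q}$. For every $x\in Q\cap\ZZ^d$ there is a positive periodic sequence $C_x(n)$ such that
\begin{equation*}
     f_{\mathfrak S}(x;n)\sim C_x(n)\,L_{\mathfrak S}(x^*)^n\,n^{-\alpha},\qquad \alpha=\frac{p_I+p_{I'}+|I'|}{2}.
\end{equation*}
The same holds when the steps carry positive weights, which are then inserted in $L_{\mathfrak S}$.
\end{corollary}

\begin{proof}
Repeating the given path shows that $Q_+=Q$. The drift $m$ is proportional to $\nabla L_{\mathfrak S}(x^*)$. Hence $T$ is defined by the inequalities $y_i\geq0$, $i\in I$; the face $F$ is cut out by the equations $y_i=0$, $i\in I'$; and $T'$ is defined by $y_i\geq0$, $i\in I'$. Apply Theorem \ref{thm:poly} to $f_{\mathfrak S}(x;n)=L_{\mathfrak S}(0)^n\,\PP^x_\mu[\tau_Q>n]$, where $\mu$ is proportional to the weights.
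\end{proof}

In the quadrant, $p=\pi/\arccos(-\varrho)$, where $\varrho=\Sigma_{12}/\sqrt{\Sigma_{11}\Sigma_{22}}$. There are six cases, which we name as in \cite{CMMR17}:
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cccccc}
 & free & axial & balanced & directed & transitional & reluctant\\ \hline
$(|I|,|I'|)$ & $(0,0)$ & $(1,0)$ & $(2,0)$ & $(1,1)$ & $(2,1)$ & $(2,2)$\\
$\alpha$ & $0$ & $1/2$ & $p/2$ & $3/2$ & $p/2+1$ & $p+1$
\end{tabular}
\end{center}
This settles the classification conjectured by Garbit, Mustapha and Raschel \cite[Section 6]{CMMR17}. For the centrally weighted Gouyou-Beauchamps model, $p=4$ whenever $|I|=2$, and we recover the exponents $0$, $1/2$, $2$, $3/2$, $3$, $5$ of \cite[Theorem 1]{CMMR17}. Formula \eqref{eq:periodic} also explains the periodic constants observed there: they come from the set of values which the coordinates indexed by $I'$ can take at time $n$.

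\section{An example without critical exponent}
\label{sec:example}

Let $\psi$ be an even convex function on $\RR$ whose derivative is locally H\"older continuous. Assume that $\psi(0)=0$ and $\psi(w)\geq w^2/2$ near $0$. Let $K\subset\RR^3$ be the closure of
\begin{equation*}
     \{(t,w,z):t>0,\ z\geq t\psi(w/t)\}.
\end{equation*}
The steps have independent coordinates. The first is uniform on $\{0,2\}$, the second is uniform on $\{-1,1\}$, and the third equals $1$ with probability $q\in(0,1/2)$ and $-1$ otherwise. Then $x^*=(0,0,\theta)$ with $e^{2\theta}=(1-q)/q$, and $\rho=2\sqrt{q(1-q)}$. Moreover $m=(1,0,0)$ and $\Gamma$ is the identity.

\begin{proposition}
\label{prop:example}
Define $\ell_n>0$ by $\psi(\ell_n)=1/n$. For every $x\in K_+$,
\begin{equation*}
     \PP^x_\mu[\tau_K>n]\asymp\rho^n\,\ell_n/n.
\end{equation*}
\end{proposition}

\begin{proof}
Rescaling \eqref{eq:Jn} by $n$ gives
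\begin{equation*}
     J_n=\Bigl(\frac n{2\pi}\Bigr)^{3/2}\int_Ku(t,w,z)\,e^{-n\theta z-n((t-1)^2+w^2+z^2)/2}\,\dd t\,\dd w\,\dd z.
\end{equation*}
The complement of a neighborhood of $m$ contributes an exponentially small amount. Near $m$ the boundary is of class $C^{1,\epsilon}$, so $u$ is comparable to the distance to $\partial K$ \cite{Wi67}, hence to $s:=z-t\psi(w/t)$. Use the variables $s$, $t$ and $w'=w/t$. Convexity gives $n\psi(w')\geq|w'|/\ell_n-1$. So, up to constants, the three integrations contribute at most $n^{-2}$, $n^{-1/2}$ and $\ell_n$. For the lower bound, restrict to $s\leq1/n$, $|t-1|\leq n^{-1/2}$ and $|w'|\leq\ell_n$. The exponent is bounded there, since $\ell_n^2\leq2/n$. Hence $J_n\asymp\ell_n/n$, and Theorem \ref{thm:order} applies.
\end{proof}

The choice $\psi(w)=|w|^b$ with $1<b\leq2$ gives the exponent $1+1/b$. Thus a single walk produces every exponent in $[3/2,2)$, although the tangent cone at $m$ is always the same half-space.

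Now let $w_0=1$ and $w_{j+1}=w_j^2/4$. Take $\psi''(w)$ equal alternately to $1$ and to $w^{-1/2}$ on the intervals $(w_{j+1},w_j]$, and equal to $1$ for $w>1$. Then $\psi(w_j)$ is alternately of order $w_j^2$ and $w_j^{3/2}$. So $\rho^{-n}\PP^x_\mu[\tau_K>n]$ is of order $n^{-3/2}$ along one subsequence and of order $n^{-5/3}$ along another.

\section{A ballot theorem in convex cones}
\label{sec:ballot}

In this section we prove \eqref{eq:ugrowth}--\eqref{eq:usandwich} and Proposition \ref{prop:ballot}. From the preceding sections we use only the notation, \eqref{eq:mono} and (BHP). All walks have identity covariance and a Laplace transform that is finite near the origin. Let $g_t$ be the centered Gaussian density with covariance $t\,\mathrm{Id}$, and let $\delta(x)$ be the distance from $x$ to the complement of $K$. Note that $\delta(x+tv)\geq\delta(x)+t$ for $x\in K$ and $t\geq0$.

By Zaitsev's theorem \cite{Za98}, such a walk $S$ can be coupled with a Brownian motion $B$, with the same drift and starting point, so that $\EE\exp(c\max_{j\leq n}|S_j-B_j|)\leq Cn^C$. In particular,
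\begin{equation}
\label{eq:coupling}
     \sup_{t\leq n}|S_{\lfloor t\rfloor}-B_t|\leq\log^2n
\end{equation}
outside an event of negligible probability.

\subsection{Brownian bridges}
Let $W$ be a standard Brownian motion, and set
\begin{equation*}
     \Theta(x,z):=\PP[x+tz+W_t\in\open{K},\ \forall t\geq0].
\end{equation*}
This function is increasing in each variable, and it is positive exactly on $\open{K}\times\open{K}$. A Brownian bridge from $x$ to $y$ of duration $t$ can be written as
\begin{equation*}
     s\mapsto(1-s/t)\,(x+s'y/t+W_{s'}),\qquad s'=st/(t-s).
\end{equation*}
It therefore stays in $\open{K}$ with probability $\Theta(x,y/t)$. Reversing the bridge shows that $\Theta$ is symmetric. If $B$ has drift $a$ and $\sigma$ is its exit time from $\open{K}$, then
\begin{equation}
\label{eq:kernel}
     \PP^x[B_t\in\dd y,\sigma>t]=g_t(y-x-ta)\,\Theta(x,y/t)\,\dd y.
\end{equation}

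\begin{lemma}
\label{lem:brownian}
For every $a\in K$ there is an increasing function $h_a$, positive on $\open{K}$ and zero elsewhere, with the following properties.
\begin{enumerate}[label={\rm(\alph{*})}]
\item $\Theta(x,z)=(1+o(1))h_a(x)u(z)$ as $|x|\,|z-a|\to0$, uniformly in $x$ and $z$.
\item $h_0$ is a multiple of $u$.
\item For some constant $\kappa$, all $x\in\open{K}$ and all $t\geq0$, we have $h_a(x+tv)\leq(1+t/\delta(x))^\kappa h_a(x)$.
\item If $B$ has drift $a$, then $\EE^x[h_a(B_t),\sigma>t]=h_a(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x\in\open{K}$. By symmetry and the strong Markov property, $\Theta(x,\cdot)$ solves $\frac12\Delta f+\sclr{x}{\nabla f}=0$ in $\open{K}$. Comparison with a supporting half-space gives $\Theta(x,z)\leq2|x|\delta(z)$. Hence
\begin{equation*}
     (z,s)\mapsto e^{\sclr{x}{z}}\,\Theta(x,z)\cos(|x|s)
\end{equation*}
is harmonic in $\open{K}\times\RR$, vanishes continuously on the boundary, and is positive for $|s|<1/|x|$. Compare it with $(z,s)\mapsto u(z)$ by (BHP), in the ball of center $(a,0)$ and radius $1/|x|$. We find that
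\begin{equation*}
     h_a(x):=\lim_{z\to a,\ z\in\open{K}}\Theta(x,z)/u(z)
\end{equation*}
exists in $(0,\infty)$ and that (a) holds. The function $h_a$ inherits the monotonicity of $\Theta$. By (a) and symmetry, $h_0(x)/u(x)=\lim_{z\to0}h_0(z)/u(z)$, which proves (b).

Consider the event that $W_t\in B(0,s)+K$ for all $t\leq s^2$ and that $W_{s^2}\in sv+K$. Its probability $c\in(0,1)$ does not depend on $s>0$. For $z\in\open{K}$, the Markov property and monotonicity give $\Theta(x',z)\geq c\,\Theta(x'+sv,z)$ whenever $\delta(x')\geq s$. We apply this with $s=\delta(x)/(1+|v|)$ and $x'=x-sv$. The function $\Theta(\cdot,z)$ is log-concave, because $K$ is convex and Wiener measure is log-concave \cite{Bo74}. Therefore
\begin{equation*}
     \partial_v\log\Theta(x,z)\leq\frac1s\log\frac{\Theta(x,z)}{\Theta(x-sv,z)}\leq\frac{\kappa}{\delta(x)},\qquad\kappa:=(1+|v|)\log\frac1c.
\end{equation*}
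Integrating along $v$ proves (c) for $\Theta(\cdot,z)$, and hence for $h_a$.

Finally, the Markov property and \eqref{eq:kernel} give
\begin{equation*}
     \Theta(x,z)=\int g_t(y-x-tz)\Theta(x,y/t)\Theta(y,z)\,\dd y.
\end{equation*}
Divide by $u(z)$ and let $z\to a$. Since $\Theta(y,z)\leq(1+|y|)^\kappa\Theta(v,z)$, dominated convergence yields (d).
\end{proof}

From (c) and \eqref{eq:mono} we get
\begin{equation}
\label{eq:growth}
     h_a(x+w)\leq(1+|w|)^\kappa h_a(x+v),\qquad x\in K,\ w\in\RR^d.
\end{equation}
By the Cauchy--Schwarz inequality, an event of negligible probability therefore contributes a negligible multiple of $h_a(x+v)$ to the expectations below, uniformly in $x\in K$.

\subsection{Harmonic functions for the walk}

\begin{proposition}
\label{prop:harmonic}
Let $S$ have drift $a\in K$, and let $f=h_a$. Put
\begin{equation*}
     f_N^s(x):=\EE^x[f(S_N+sv),\tau>N]
\end{equation*}
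for $x\in K$, and $f_N^s(x):=0$ otherwise. Then $V_f:=\lim_Nf_N^0$ exists, and for $x\in K$, $N\geq1$ and $|s|\leq N^{1/4}$,
\begin{equation}
\label{eq:rate}
     |f_N^s(x)-V_f(x)|\leq CN^{-1/5}f(x+v).
\end{equation}
For every $\epsilon>0$ there is $R$ such that
\begin{equation}
\label{eq:sandwich}
     (1-\epsilon)f(x-Rv)\leq V_f(x)\leq Cf(x+v),\qquad x\in\RR^d.
\end{equation}
The function $V_f$ is harmonic for the killed walk, and it is positive exactly on $K_+$.
\end{proposition}

\begin{proof}
Write $f_N=f_N^0$, $b=N^{1/4}$, $L_N=2\log^2N$ and
\begin{equation*}
     \Delta_sf(y)=f(y+sv)-f(y-sv).
\end{equation*}
We may assume that $N$ is large.

{\em Step 1: small translations do not matter.} Use \eqref{eq:kernel} and translate the integration variable in each of the two terms of $\Delta_{2b}f$. Since $\Theta$ is increasing, we obtain, with $w=y-x-Na$,
\begin{equation*}
     \EE^x[\Delta_{2b}f(B_N),\sigma>N]\leq\int\bigl|g_N(w-2bv)-g_N(w+2bv)\bigr|\,\Theta(x,y/N)f(y)\,\dd y.
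\end{equation*}
For $|w|\leq\sqrt N\log N$, the difference of densities is $O(N^{-1/4}\log N)g_N(w)$. By \eqref{eq:growth}, the remaining $w$ contribute a negligible multiple of $f(x+v)$. So, by Lemma \ref{lem:brownian}(d), the integral is at most $CN^{-1/4}(\log N)f(x+v)$.

On the event \eqref{eq:coupling} at time $N$, if $\tau>N$ then $B+L_Nv$ stays in $\open{K}$, and $\Delta_bf(S_N)\leq\Delta_{2b}f(B_N+L_Nv)$. We apply the previous bound at the point $x+L_Nv$. By \eqref{eq:growth} this costs only a power of $\log N$, so
\begin{equation}
\label{eq:step1}
     \EE^x[\Delta_bf(S_N),\tau>N]\leq CN^{-1/5}f(x+v).
\end{equation}

{\em Step 2: one block of time.} On the event \eqref{eq:coupling} at time $M$, survival of $B-L_Mv$ implies survival of $S$, which implies survival of $B+L_Mv$. The values of $f$ at the three endpoints are ordered in the same way. By Lemma \ref{lem:brownian}(d), for $y\in K$,
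\begin{equation}
\label{eq:step2}
     f(y-L_Mv)-\epsilon_Mf(y+v)\leq f_M(y)\leq f(y+L_Mv)+\epsilon_Mf(y+v),
\end{equation}
where $\epsilon_M$ is negligible.

{\em Step 3: iteration.} Let $N\leq M\leq3N$. Then \eqref{eq:step2} gives $|f_M-f|\leq\Delta_bf+\epsilon_Mf(\cdot+v)$ on $K$. By the Markov property, \eqref{eq:step1} and \eqref{eq:growth},
\begin{equation*}
     |f_{N+M}(x)-f_N(x)|\leq\EE^x[|f_M-f|(S_N),\tau>N]\leq CN^{-1/5}f(x+v).
\end{equation*}
Every integer larger than $2N$ is reached from $N$ by successive multiplications by factors in $[2,4]$. Summing a geometric series proves the existence of $V_f$, and \eqref{eq:rate} for $s=0$. The other values of $s$ are covered by \eqref{eq:step1}.

{\em Step 4: consequences.} The upper bound in \eqref{eq:sandwich} follows from \eqref{eq:rate} for one value of $N$, together with \eqref{eq:growth}. For the lower bound, take $R=2L_N+1$ and suppose that $x-Rv\in K$. Lemma \ref{lem:brownian}(c) gives $f(x+v)\leq2^\kappa f(x-L_Nv)$. Then \eqref{eq:rate} and \eqref{eq:step2} give $V_f(x)\geq(1-CN^{-1/5})f(x-L_Nv)$, which suffices when $N$ is large.

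Harmonicity follows from $f_{N+1}(x)=\EE^x[f_N(S_1),\tau>1]$ by dominated convergence. Together with \eqref{eq:sandwich}, it shows that $V_f>0$ on $K_+$. If $x\in K\setminus K_+$, then there is $R$ such that $f_N^{-R}(x)=0$ for all $N$, and so $V_f(x)=0$.
\end{proof}

Applied to the centered walk $Y$ and to $f=u$, this proves \eqref{eq:urate} and \eqref{eq:usandwich}. Below, $u_N^s$ refers to $Y$. For the walk $S$ with drift $m$ we write $h:=h_m$ and define
\begin{equation}
\label{eq:defV}
     V(x):=V_h(x)=\lim_{N\to\infty}\EE^x[h(S_N),\tau>N].
\end{equation}
By \eqref{eq:sandwich}, the set $K_+=\{V>0\}$ contains $K+Rv$ for some $R$.

\subsection{Local estimates}
We need a version of Stone's local limit theorem \cite{St67}, and we recall its proof.

\begin{lemma}
\label{lem:stone}
Fix $R>0$. As $\ell\to\infty$, uniformly over $z$ with $|z-\ell m|\leq\ell^{3/5}$ and over convex Borel sets $U\subset B(z,R)$,
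\begin{equation*}
     \PP^0[S_\ell\in U]=g_\ell(z-\ell m)\,(\lambda_{\ell s_0}(U)+o(1)).
\end{equation*}
\end{lemma}

\begin{proof}
Moving $z$ by a bounded amount and enlarging $R$, we may assume that $z\in\ell s_0+G$. Tilt the step law so that its mean becomes $z/\ell$, and call $\widetilde\PP$ the resulting probability. The tilting parameter is $O(\ell^{-2/5})$, so a Taylor expansion of the logarithm of the Laplace transform gives
\begin{equation*}
     \PP^0[S_\ell\in U]=(1+o(1))\,e^{-|z-\ell m|^2/(2\ell)}\,\widetilde\PP[S_\ell\in U].
\end{equation*}
Under $\widetilde\PP$ the variable $S_\ell-z$ is centered and takes values in $G$. Its characteristic function is periodic under the discrete group $G^\perp=\{\omega:\sclr{\omega}{G}\subset2\pi\ZZ\}$, and is exponentially small on compact sets disjoint from $G^\perp$. Let $\varphi$ be a Schwartz function with compactly supported Fourier transform. Fourier inversion, Laplace's method and Poisson summation give
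\begin{equation*}
     (2\pi\ell)^{d/2}\,\widetilde\EE[\varphi(S_\ell-z)]\to\sum_{\omega\in G^\perp}\widehat\varphi(\omega)=\int\varphi\,\dd\lambda_0.
\end{equation*}
Apply this to a positive $\varphi$ multiplied by characters. By L\'evy's continuity theorem, $(2\pi\ell)^{d/2}\widetilde\PP[S_\ell-z\in\cdot\,]$ converges vaguely on $G$ to $\lambda_0$. A ball meets finitely many components of $G$, and on each of them $\lambda_0$ is a multiple of Lebesgue measure. Weak convergence to an absolutely continuous measure is uniform over convex sets \cite{Ra62}, which concludes the proof.
\end{proof}

We cut the path into three parts, of lengths $N$, $M$ and $N$. From now on,
\begin{equation*}
     N:=\lfloor n^{1/4}\rfloor,\qquad M:=n-2N,\qquad r:=N^{1/4}/5.
\end{equation*}
On $D_n$, the function $n^{-p}\gamma_n$ is bounded below by a power of $n$. Negligible terms thus remain negligible after division by it. The next lemma treats the middle part.

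\begin{lemma}
\label{lem:middle}
Let $y\in D_n$, $|y_1-y|\leq n^{1/3}$, and $z\in K$ with $|z|\leq n^{1/3}$. Let $U\subset B(y_1,2)$ be a convex Borel set, and put $\Lambda:=\lambda_{z+Ms_0}(U)$. Uniformly in these data,
\begin{align*}
     \frac{\PP^z[\tau>M,S_M\in U]}{n^{-p}\gamma_n(y)}&\leq h(z+rv)\,u(y_1+rv)\,(\Lambda+o(1))+o(1),\\
     \frac{\PP^z[\tau>M,S_M\in U]}{n^{-p}\gamma_n(y)}&\geq h(z-rv)\,u(y_1-rv)\,(\Lambda-o(1))-o(1).
\end{align*}
\end{lemma}

\begin{proof}
Let $\ell:=\lfloor n^{1/20}\rfloor$, so that $\ell=o(r)$, and let $M':=M-\ell$. Couple the first $M'$ steps with $B$ as in \eqref{eq:coupling}. We omit negligible additive terms. On the coupling event,
\begin{equation}
\label{eq:lastblock}
     \PP^{S_{M'}}[S_\ell\in U]=g_\ell(y_1-B_{M'}-\ell m)\,(\Lambda+o(1)).
\end{equation}
Indeed, if $|y_1-S_{M'}-\ell m|>\ell^{3/5}$, both sides are negligible. Otherwise Lemma \ref{lem:stone} applies, and a displacement of size $\log^2n$ changes $g_\ell$ by a factor $1+o(1)$.

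Weighting the law of $(B_t)_{t\leq M'}$ by $g_\ell(y_1-B_{M'}-\ell m)$ gives the law on $[0,M']$ of a bridge from $z$ to $y_1$ of duration $M$, multiplied by
\begin{equation*}
     g_M(y_1-z-Mm)=(1+o(1))\gamma_n(y).
\end{equation*}

If $\tau>M'$, then $B+rv/2$ stays in $K$ up to time $M'$. Outside an event of negligible probability, the bridge moves by less than $r/4$ during $[M',M]$. Hence \eqref{eq:lastblock} yields
\begin{equation*}
     \PP^z[\tau>M,S_M\in U]\leq(\Lambda+o(1))\,\gamma_n(y)\,\Theta\bigl(z+rv,(y_1+rv)/M\bigr).
\end{equation*}
Conversely, if $B-rv$ stays in $\open{K}$ up to time $M'$, then $S-rv/2$ stays in $K$ up to that time. The probability that the walk then moves by more than $r/2$ within $\ell$ steps is negligible. Hence
\begin{equation*}
     \PP^z[\tau>M,S_M\in U]\geq(\Lambda-o(1))\,\gamma_n(y)\,\Theta\bigl(z-rv,(y_1-rv)/M\bigr).
\end{equation*}
Finally, $|z\pm rv|\cdot|(y_1\pm rv)/M-m|=O(n^{-1/6}\sqrt{\log n})$. We conclude by Lemma \ref{lem:brownian}(a) and the homogeneity of $u$.
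\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ballot}]
The variables $\hS_j:=S_n-S_{n-j}$, $0\leq j\leq N$, form a copy of the walk which is independent of the first $n-N$ steps. The random set
\begin{equation*}
     \widehat U:=\{y'\in U:y'-\hS_j\in K\text{ for }0\leq j\leq N\}
\end{equation*}
is convex, and
\begin{equation*}
     \{\tau>n,\ S_n\in U\}=\{\tau>n-N,\ S_{n-N}\in\widehat U-\hS_N\}.
\end{equation*}
Condition on the first $N$ and the last $N$ steps. Outside an event of negligible probability, $|S_N|$ and $|\hS_N|$ are at most $n^{1/3}$. When $\tau>N$ and $\widehat U\neq\emptyset$, apply Lemma \ref{lem:middle} to $z=S_N$, $y_1=y-\hS_N$ and the set $\widehat U-\hS_N$. Here $\Lambda=\lambda(\widehat U)$. By independence, the ratio $\PP^x[\tau>n,S_n\in U]/(n^{-p}\gamma_n(y))$ lies between the two quantities
\begin{equation}
\label{eq:product}
     h_N^{\pm r}(x)\ \EE\bigl[u(y-\hS_N\pm rv)\,(\lambda(\widehat U)\pm o(1)),\ \widehat U\neq\emptyset\bigr]\pm o(1).
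\end{equation}

By \eqref{eq:rate}, $h_N^{\pm r}(x)\to V(x)$. If $\widehat U\neq\emptyset$, then $y+v+jm-\hS_j\in K$ for all $j\leq N$. Therefore
\begin{equation*}
     \EE[u(y-\hS_N+rv),\widehat U\neq\emptyset]\leq u_N^r(y+v)\leq Cu(y+v).
\end{equation*}
Also $u(y+v)\geq u(v)>0$. So all the errors in \eqref{eq:product} are $o(u(y+v))$. By \eqref{eq:mono} and Fubini's theorem, up to such errors the ratio lies between $V(x)\int_U\Psi^-\dd\lambda$ and $V(x)\int_U\Psi^+\dd\lambda$, where
\begin{equation*}
     \Psi^\pm(y'):=\EE[u(y'-\hS_N\pm2rv),\ y'-\hS_j\in K\text{ for }0\leq j\leq N].
\end{equation*}

Let $y'\in U$ and $Y_j=y'+jm-\hS_j$. Since $m\in K$, we have
\begin{equation*}
     \Psi^+(y')\leq u_N^{2r}(y')=\hV(y')+o(u(y+v)),
\end{equation*}
by \eqref{eq:rate} and \eqref{eq:growth}. This proves the upper bound.

For the lower bound, we use the invariance of $K$ under dilations to remove the drift. We have the identity
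\begin{equation*}
     y'-\hS_j=\Bigl(1-\frac jn\Bigr)Y_j+\frac jn\,(Y_j-nm).
\end{equation*}
Outside an event of negligible probability, the last term is $O(n^{-1/4}\sqrt{\log n})$ for all $j\leq N$. For large $n$ it follows that
\begin{equation*}
     y'-\hS_j\in(1-j/n)(Y_j-v)+K,\qquad 0\leq j\leq N.
\end{equation*}
Thus $Y_j-v\in K$ implies $y'-\hS_j\in K$, and
\begin{equation*}
     u(y'-\hS_N-2rv)\geq(1-N/n)^p\,u(Y_N-v-4rv).
\end{equation*}
In $\Psi^-(y')$, keep the constraints $y'-\hS_j\in K$ for $j\leq k$, and require $Y_j-v\in K$ for $k\leq j\leq N$. The Markov property at time $k$ gives
\begin{equation*}
     \Psi^-(y')\geq(1-o(1))\,\EE[u_{N-k}^{-4r}(Y_k-v),\ y'-\hS_j\in K\text{ for }j\leq k]-o(u(y+v)).
\end{equation*}
For large $n$ we have $4r\leq(N-k)^{1/4}$. By \eqref{eq:rate} and \eqref{eq:growth}, the right-hand side equals $\hV_k(y')+o(u(y+v))$. This proves the lower bound.
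\end{proof}

\end{document}
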